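\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Prd}{\mathrm{Prd}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\fEx}{\mathsf{fEx}}
\newcommand{\pEx}{\mathsf{pEx}}
\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\Mod}{\mathbf{Mod}}
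\newcommand{\RegCat}{\mathbf{RegCat}}
\newcommand{\reglex}[1]{(#1)_{\mathrm{reg/lex}}}
\newcommand{\exlex}[1]{(#1)_{\mathrm{ex/lex}}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Eq}{Eq}

\title{Existential completions, their models,\\
and their regular and exact completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Maietti and Trotta that determines,
in terms of full existential completions, when the regular or exact completion
of a doctrine is the corresponding completion of a category with finite limits.

The proof rests on one fact: the models of the full existential completion of a
doctrine $P$ in a regular category $\cR$ are the finite limit functors from the
Grothendieck category of $P$ to $\cR$. The completions to be compared therefore
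have the same universal property.

This settles the regular and the exact case together. It also gives the converse
statements for subdoctrines and the analogues for pure existential completions.
\end{abstract}

\tableofcontents

\section{Introduction}

A category $\cD$ with finite limits, or \emph{lex} category, generates a free
regular category $\reglex{\cD}$ and a free exact category $\exlex{\cD}$
\cite{CCM,Car,CV}. A well-known instance is the effective topos, which is the
free exact category on partitioned assemblies \cite{RR}.

Parallel constructions exist for doctrines. An elementary existential doctrine
$Q$ has a regular completion $\Reg(Q)$ \cite{MPR} and an exact completion
$\cT_Q$ \cite{MR}, the latter being the tripos-to-topos construction of
\cite{HJP}. It is natural to ask when these are also completions of a lex
category.

Maietti and Trotta \cite{MT} answered this question using the full existential
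completion $\fEx(P)$ of \cite{Tro}, which adds to a conjunctive doctrine $P$
quantifiers along all the arrows of its lex base. By their main theorem,
$\Reg(Q)$ is a reg/lex completion exactly when $Q$ is regular Morita-equivalent
to a full existential completion, and similarly for $\cT_Q$
\cite[Thms.~4.18, 5.11]{MT}. Its substance lies in the equivalences
\begin{equation}\label{eq:main}
\Reg(\fEx(P))\simeq\reglex{\cG_P},
\qquad
\cT_{\fEx(P)}\simeq\exlex{\cG_P},
\end{equation}
where $\cG_P$ is the Grothendieck category of $P$. They also prove a converse:
among the doctrines containing $P$, only $\fEx(P)$ satisfies \eqref{eq:main}
compatibly with the embeddings of $P$.

The proof in \cite{MT} embeds $\fEx(P)$ in the weak subobjects doctrine
$\Psi_{\cG_P}$ and shows that the induced functor between categories of
functional relations is an equivalence. A separate argument identifies
$\Reg(\Psi_{\cD})$ with $\reglex{\cD}$. The exact case is reached by factoring
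both exact completions through the ex/reg completion, and the converse uses a
characterization of existential completions by existential-free elements. The
later proof of \eqref{eq:main} in \cite{MT25} runs along the same lines. Another
method, used in \cite{MT23} for pure existential completions, constructs a
projective cover and applies Carboni's recognition theorem \cite{Car}.

Here all these steps are replaced by Theorem~\ref{thm:models}, which says that,
for every regular category $\cR$,
\[
\{\text{lex functors }\cG_P\to\cR\}\ \simeq\
\{\text{doctrine morphisms }\fEx(P)\to\Sub_{\cR}\}.
\]
Its proof uses only products, equalizers and images. The two sides of each
equivalence in \eqref{eq:main} then have the same universal property, and no
calculation inside a completion is needed. The converse takes a few more lines.
After one additional lemma, the same theorem covers pure existential completions.

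Beyond the basic calculus of doctrines and regular categories, we use only the
standard properties of $\Reg(Q)$ and $\cT_Q$ stated in Theorem~\ref{thm:cited}.
They hold for every $Q$, do not involve existential completions, and are assumed
in \cite{MT} as well.

Several ingredients come from earlier work. Proving a Morita equivalence by
comparing models is a classical method \cite[D1.4]{Joh}. For trivial $P$, the
passage from a lex functor to a doctrine morphism appears in the proof of
\cite[Cor.~4.6]{MT}. The passage back is the one behind the comprehension
completion \cite{Jac,MR}. Frey studies related fibred cocompletions in
\cite{Fre13}, and uses the second equivalence of \eqref{eq:main} for uniform
preorders in \cite{Fre24}. In \cite[Cor.~5.18]{MT25} a universal property is
deduced \emph{from} \eqref{eq:main}. Our contribution is to observe that the
comparison of models can be made directly for every $P$, and that it implies the
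whole theorem.

\section{Preliminary notions on doctrines and models}

Categories are small with respect to a suitable universe. We write
$\Lex(\cD,\cR)$ and $\RegCat(\cE,\cR)$ for the categories of lex functors and of
regular functors, with all natural transformations. In a regular category,
$\im(u)$ and $\Eq(u,v)$ denote images and equalizers, regarded as subobjects.

\begin{definition}
A \term{conjunctive doctrine} on $\cC$ is a functor $P$ from $\cC^{\op}$ to
inf-semilattices. Its action on an arrow $f$ is written $P_f$. It is
\term{primary} when $\cC$ has finite products. A \term{subdoctrine} is a family
of sub-inf-semilattices of the fibres that is closed under reindexing. An
\term{isomorphism} of doctrines on $\cC$ is a natural isomorphism.
\end{definition}

\begin{definition}
A primary doctrine $Q$ is \term{elementary} if there are elements
$\delta_A\in Q(A\times A)$ such that reindexing along each
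$\id\times\Delta_A\colon B\times A\to B\times A\times A$ has the left adjoint
$\alpha\mapsto Q_{\langle\pr_1,\pr_2\rangle}(\alpha)\wedge
Q_{\langle\pr_2,\pr_3\rangle}(\delta_A)$.
It is \term{existential} if reindexing along each product projection has a left
adjoint $\exists_{\pr}$, subject to the Beck--Chevalley condition and Frobenius
reciprocity.
\end{definition}

When $Q$ has both properties, reindexing along any $f\colon A\to B$ has the left
adjoint
\begin{equation}\label{eq:exists}
\exists_f(\alpha)=
\exists_{\pr_2}\bigl(Q_{\pr_1}(\alpha)\wedge Q_{f\times\id}(\delta_B)\bigr).
\end{equation}

\begin{examples}\label{ex:doctrines}
The following doctrines are elementary and existential.
\begin{enumerate}
\item The subobjects doctrine $\Sub_{\cR}$ of a regular category. Here $\delta$
is the diagonal and $\exists_f$ is direct image.
\item The weak subobjects doctrine $\Psi_{\cD}$ of a lex category. Its fibre over
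$X$ is the poset reflection of $\cD/X$, with elements written $[u]$. Reindexing
and meets are given by pullback, $\delta$ is the class of the diagonal, and
$\exists_f[u]=[fu]$.
\item The restriction $\Psi_{\cD}\circ J^{\op}$ along a functor
$J\colon\cC\to\cD$ that preserves finite products, with the inherited structure.
\end{enumerate}
\end{examples}

\begin{definition}
A \term{model} of an elementary existential doctrine $Q$ on $\cC$ in a regular
category $\cR$ is a morphism of such doctrines $(F,c)\colon Q\to\Sub_{\cR}$.
Explicitly, $F\colon\cC\to\cR$ preserves finite products, and the maps
$c_A\colon Q(A)\to\Sub_{\cR}(FA)$ preserve finite meets, reindexing, $\delta$ and
$\exists_{\pr}$. An arrow $(F,c)\to(F',c')$ is a natural transformation
$\theta\colon F\to F'$ such that $\theta_A$ maps $c_A(\alpha)$ into
$c'_A(\alpha)$ for all $A$ and $\alpha\in Q(A)$. This defines a category
$\Mod(Q,\cR)$.
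\end{definition}

By \eqref{eq:exists}, a model preserves every $\exists_f$. Applying a regular
functor $K$ to a model $M$ gives a model $KM$.

\begin{definition}\label{def:universal}
Let $\cE$ be a regular category. A lex functor $H\colon\cD\to\cE$ is a
\term{reg/lex completion} if
\[
\RegCat(\cE,\cR)\to\Lex(\cD,\cR),\qquad K\mapsto KH,
\]
is an equivalence for every regular $\cR$. A model $M$ of $Q$ in $\cE$ is
\term{regular-universal} if
\[
\RegCat(\cE,\cR)\to\Mod(Q,\cR),\qquad K\mapsto KM,
\]
is an equivalence for every regular $\cR$. Taking $\cE$ and $\cR$ exact defines
\term{ex/lex completions} and \term{exact-universal} models.
\end{definition}

Each property determines $\cE$ up to an equivalence that commutes, up to
isomorphism, with $H$ or $M$. The properties of $H$ are the ones that define
$\reglex{\cD}$ and $\exlex{\cD}$ \cite{CCM,CV}.

The category $\cT_Q$ consists of the partial equivalence relations of $Q$ and the
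functional relations between them. The category $\Reg(Q)$ is its full subcategory
on the relations $\delta_A\wedge Q_{\pr_1}(\alpha)$. Let $\nabla A=(A,\delta_A)$,
let $\nabla f$ be the graph of $f$, and let $\gamma_A(\alpha)$ be the subobject
$(A,\delta_A\wedge Q_{\pr_1}(\alpha))$ of $\nabla A$. We need only the following
facts about these categories.

\begin{theorem}[\cite{MPR,MR}]\label{thm:cited}
Let $Q$ be an elementary existential doctrine.
\begin{enumerate}
\item[(a)] $\Reg(Q)$ is regular and $\cT_Q$ is exact. The pair $(\nabla,\gamma)$
is a regular-universal model of $Q$ in the former and an exact-universal model in
the latter.
\item[(b)] In both cases, every $\gamma_A\colon Q(A)\to\Sub(\nabla A)$ is an
isomorphism.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Thm.~3.3]{MPR} and \cite[Cor.~3.4]{MR}. For (b), see
\cite[Sec.~3]{MR} and, in the language of syntactic categories,
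\cite[Lem.~D1.4.4]{Joh}. The inverse of $\gamma_A$ sends a monic functional
relation to its range. Since universal models are unique up to equivalence, (b)
holds for all of them. We use (b) only for the converse in
Theorem~\ref{thm:subdoctrine}.

\section{Existential completions and their models}

\begin{definition}
The \term{Grothendieck category} $\cG_P$ of a primary doctrine $P$ on $\cC$ has
as objects the pairs $(A,\alpha)$ with $\alpha\in P(A)$. Its arrows
$(A,\alpha)\to(B,\beta)$ are the arrows $f\colon A\to B$ with
$\alpha\le P_f(\beta)$.
\end{definition}

This category has the terminal object $(1,\top)$ and the products
$(A\times B,P_{\pr_1}(\alpha)\wedge P_{\pr_2}(\beta))$. If $\cC$ is lex then so is
$\cG_P$, since an equalizer $e\colon E\to A$ in $\cC$ lifts to an equalizer
$(E,P_e(\alpha))\to(A,\alpha)$.

The functor $J\colon\cC\to\cG_P$ given by $JA=(A,\top)$ preserves finite products.
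For each $X=(A,\alpha)$, the identity of $A$ gives a monomorphism
$m_X\colon X\to JA$. For all $A$, $X$, $Y$ and $f\colon X\to Y$ we have
\begin{equation}\label{eq:m}
m_{JA}=\id,\qquad m_{X\times Y}=m_X\times m_Y,\qquad m_Y\circ f=Jf\circ m_X .
\end{equation}

\begin{definition}[\cite{Tro,MT}]\label{def:fex}
Let $\cC$ be lex. The \term{full existential completion} $\fEx(P)$ has as its
fibre over $A$ the poset reflection of the following preorder. The elements are
the pairs $(f\colon B\to A,\ \beta\in P(B))$, and $(f,\beta)\le(f',\beta')$ when
some arrow $w$ satisfies $f=f'w$ and $\beta\le P_w(\beta')$. Reindexing is by
pullback, and $P$ embeds by $\eta(\alpha)=(\id,\alpha)$.
\end{definition}

A pair $(f,\beta)$ is just an arrow $(B,\beta)\to JA$ of $\cG_P$, and the preorder
is factorization. So the definition says that
\begin{equation}\label{eq:fex}
\fEx(P)=\Psi_{\cG_P}\circ J^{\op},\qquad \eta(\alpha)=[m_{(A,\alpha)}].
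\end{equation}

For the main theorem the reader may take $\cD=\cG_P$ in what follows. We allow
some parallel arrows to be identified so that the pure case needs no second proof.

\begin{definition}
A \term{lex quotient} of $\cG_P$ is a lex category $\cD$ with a full,
identity-on-objects functor $\cG_P\to\cD$ that preserves finite products and keeps
every $m_X$ monic. We use the same names for arrows of $\cG_P$ and their images in
$\cD$, and put
\[
P^{\cD}=\Psi_{\cD}\circ J^{\op},\qquad
\eta(\alpha)=[m_{(A,\alpha)}]\in P^{\cD}(A).
\]
\end{definition}

The doctrine $P^{\cD}$ is elementary and existential by
Examples~\ref{ex:doctrines}. If $\cC$ is lex, then $\cG_P$ is a lex quotient of
itself and $P^{\cG_P}=\fEx(P)$ by \eqref{eq:fex}.

\begin{theorem}\label{thm:models}
Let $\cD$ be a lex quotient of $\cG_P$ and let $\cR$ be regular. Then
\[
\Phi\colon\Lex(\cD,\cR)\to\Mod(P^{\cD},\cR),\qquad
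\Phi(H)=\bigl(HJ,\ [u]\mapsto\im(Hu)\bigr),\qquad \Phi(\tau)=\tau J,
\]
is an equivalence of categories.
\end{theorem}

\begin{proof}
Write $Q=P^{\cD}$, $X=(A,\alpha)$ and $Y=(B,\beta)$.

The map $[u]\mapsto\im(Hu)$ preserves reindexing and finite meets, because $H$
preserves pullbacks and images are stable under pullback. It preserves $\delta$
and $\exists$, because $H$ preserves diagonals and composition. A transformation
$\tau\colon H\to H'$ maps $\im(Hu)$ into $\im(H'u)$ by naturality. So $\Phi$ is
well defined.

\emph{$\Phi$ is full and faithful.} Let $\theta\colon\Phi(H)\to\Phi(H')$. The
arrows $Hm_X$ and $H'm_X$ are monic, and $\theta_A$ maps the first into the
second. Hence there is a unique $\tau_X$ with
$H'm_X\circ\tau_X=\theta_A\circ Hm_X$, and $\tau_{JA}=\theta_A$. By \eqref{eq:m},
the naturality square of $\theta$ at $f\colon A\to B$ restricts to that of $\tau$
at $f\colon X\to Y$. Thus $\tau$ is the unique transformation with
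$\tau J=\theta$.

\emph{$\Phi$ is surjective on objects.} Let $(F,c)$ be a model. Choose a
monomorphism $HX\to FA$ representing $c(\eta(\alpha))$, taking the identity when
$\alpha=\top$. For $f\colon X\to Y$ in $\cG_P$, \eqref{eq:m} gives
$\eta(\alpha)\le Q_f(\eta(\beta))$, so $Ff$ restricts uniquely to an arrow
$Hf\colon HX\to HY$. This defines a functor $H\colon\cG_P\to\cR$ such that $HJ=F$
and $Hm_X$ is the chosen monomorphism. For $u\colon X\to JB$ we have
$[u]=\exists_u(\eta(\alpha))$, and therefore
\begin{equation}\label{eq:image}
c[u]=\im(Fu\circ Hm_X)=\im(Hu).
\end{equation}
It remains to show that $H$ is a lex functor on $\cD$.

The object $HJ1=F1$ is terminal. By \eqref{eq:m},
$[m_{X\times Y}]=Q_{\pr_1}(\eta(\alpha))\wedge Q_{\pr_2}(\eta(\beta))$. Applying
$c$ shows that $H(X\times Y)$ is the subobject $HX\times HY$ of $FA\times FB$. So
$H$ preserves finite products.

Now let $f,g\colon X\to Y$ and $e\colon Z\to X$ be arrows of $\cG_P$ that form an
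equalizer diagram in $\cD$. As $m_Y$ is monic, $e$ is also the equalizer of
$Jf\circ m_X$ and $Jg\circ m_X$. Hence
$[m_Xe]=\eta(\alpha)\wedge Q_{\langle f,g\rangle}(\delta_B)$. Applying $c$ and
using \eqref{eq:image} gives $\im(Hm_X\circ He)=HX\cap\Eq(Ff,Fg)$, that is,
\begin{equation}\label{eq:equalizer}
\im(He)=\Eq(Hf,Hg).
\end{equation}
If $f=g$ in $\cD$, we may take $e=\id$, so $Hf=Hg$ and $H$ is a functor on $\cD$.

Finally, an equalizer $e$ is monic in $\cD$, so the diagonal of $Z$ is the
equalizer of $e\,\pr_1$ and $e\,\pr_2$. For this diagram, \eqref{eq:equalizer}
says that the diagonal of $HZ$ is the kernel pair of $He$. Thus $He$ is monic, and
by \eqref{eq:equalizer} it is an equalizer of $Hf$ and $Hg$. So $H$ is lex, and
$\Phi(H)=(F,c)$ by \eqref{eq:image}.
\end{proof}

\section{Regular and exact completions via models}

\begin{theorem}\label{thm:completion}
Let $\cD$ be a lex quotient of $\cG_P$. A lex functor $H$ from $\cD$ to a regular
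(exact) category $\cE$ is a reg/lex (ex/lex) completion if and only if $\Phi(H)$
is regular-universal (exact-universal). Consequently
\[
\Reg(P^{\cD})\simeq\reglex{\cD},\qquad \cT_{P^{\cD}}\simeq\exlex{\cD}.
\]
In particular, \eqref{eq:main} holds for every conjunctive doctrine $P$ on a lex
category.
\end{theorem}

\begin{proof}
A regular functor $K\colon\cE\to\cR$ preserves images, so the triangle
\[
\xymatrix@C=4em{
\RegCat(\cE,\cR)\ar[r]^-{K\mapsto KH}\ar[dr]_-{K\mapsto K\Phi(H)\ \ }
 & \Lex(\cD,\cR)\ar[d]^{\Phi}\\
 & \Mod(P^{\cD},\cR)
}
\]
commutes. Since $\Phi$ is an equivalence, each of the other two functors is an
equivalence exactly when the remaining one is. This proves the first claim. The
second follows because, by Theorem~\ref{thm:models}, the universal models of
Theorem~\ref{thm:cited}(a) have the form $\Phi(H)$.
\end{proof}

Let now $P$ be a subdoctrine of an elementary existential doctrine $Q$. The
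\term{canonical functor} $\Gamma$ from $\cG_P$ to $\Reg(Q)$, or to $\cT_Q$, sends
$(A,\alpha)$ to the domain of $\gamma_A(\alpha)$ and sends $f$ to the restriction
of $\nabla f$.

\begin{theorem}\label{thm:subdoctrine}
Let $P$ be a subdoctrine of an elementary existential doctrine $Q$, and let $\cD$
be a lex quotient of $\cG_P$. The following are equivalent:
\begin{enumerate}
\item there is an isomorphism $\varepsilon\colon P^{\cD}\to Q$ such that
$\varepsilon\eta$ is the inclusion of $P$;
\item $\Gamma$ induces a functor $\cD\to\Reg(Q)$ that is a reg/lex completion;
\item $\Gamma$ induces a functor $\cD\to\cT_Q$ that is an ex/lex completion.
\end{enumerate}
If the base is lex and $\cD=\cG_P$, condition~1 says that $Q$ is the full
existential completion of $P$.
\end{theorem}

\begin{proof}
$(1\Rightarrow2,3)$ The isomorphism $\varepsilon$ preserves $\delta$ and
$\exists$, since these are determined by adjointness. So
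$(\nabla,\gamma\varepsilon)$ is a universal model of $P^{\cD}$. As
$\gamma\varepsilon\eta(\alpha)=\gamma(\alpha)$, the lex functor built from this
model in the proof of Theorem~\ref{thm:models} is $\Gamma$. Now apply
Theorem~\ref{thm:completion}.

$(2\Rightarrow1)$ and $(3\Rightarrow1)$ By Theorem~\ref{thm:completion},
$\Phi(\Gamma)=(\nabla,c)$ is a universal model of $P^{\cD}$. By
Theorem~\ref{thm:cited}(b), both natural maps
\[
P^{\cD}(A)\xrightarrow{\ c_A\ }\Sub(\nabla A)\xleftarrow{\ \gamma_A\ }Q(A)
\]
are isomorphisms. Since
$c(\eta(\alpha))=\im(\Gamma m_{(A,\alpha)})=\gamma(\alpha)$, we can take
$\varepsilon=\gamma^{-1}c$.
\end{proof}

\begin{remark}
In \cite{MT}, conditions 2 and 3 are phrased through canonical regular functors
$\Reg(\Psi_{\cD})\to\Reg(Q)$ and $\cT_{\Psi_{\cD}}\to\cT_Q$, which are required to
be equivalences respecting the embeddings of $P$. Their domains are the two
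completions of $\cD$, by \eqref{eq:weak} below, and their restriction to $\cD$ is
$\Gamma$. So they are equivalences exactly when $\Gamma$ is a completion, and
Theorem~\ref{thm:subdoctrine} contains \cite[Thms.~4.14, 4.16, 5.9]{MT}.
\end{remark}

\begin{definition}[\cite{MT}]
Elementary existential doctrines $Q$ and $Q'$ are \term{regular Morita-equivalent}
if $\Reg(Q)\simeq\Reg(Q')$, and \term{exact Morita-equivalent} if
$\cT_Q\simeq\cT_{Q'}$.
\end{definition}

We can now prove the main theorem of \cite{MT}.

\begin{theorem}[Maietti--Trotta]\label{thm:main}
For an elementary existential doctrine $Q$, the following are equivalent:
\begin{enumerate}
\item $\Reg(Q)\simeq\reglex{\cD}$ for some lex category $\cD$;
\item $Q$ is regular Morita-equivalent to $\Psi_{\cD}$ for some lex category
$\cD$;
\item $Q$ is regular Morita-equivalent to $\fEx(P)$ for some conjunctive doctrine
$P$ on a lex category.
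\end{enumerate}
The same holds with $\cT_Q$, $\exlex{\cD}$ and exact Morita-equivalence.
\end{theorem}

\begin{proof}
Let $\Upsilon$ be the doctrine on $\cD$ with one-element fibres. Then
$\cG_\Upsilon\cong\cD$ and $\fEx(\Upsilon)\cong\Psi_{\cD}$, which gives
$(2\Rightarrow3)$. Theorem~\ref{thm:completion} for $\Upsilon$ reads
\begin{equation}\label{eq:weak}
\Reg(\Psi_{\cD})\simeq\reglex{\cD},\qquad \cT_{\Psi_{\cD}}\simeq\exlex{\cD},
\end{equation}
which gives $(1\Rightarrow2)$. The same theorem for $P$ gives $(3\Rightarrow1)$,
with $\cD=\cG_P$.
\end{proof}

\subsection{The case of pure existential completions}

Let $P$ be an elementary doctrine on a category with finite products. Its
\term{pure existential completion} $\pEx(P)$ is obtained as in
Definition~\ref{def:fex}, using only the pairs $(\pr_1\colon A\times B\to A,\beta)$
and identifying $A\times1$ with $A$. Its \term{category of predicates} $\Prd_P$ is
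the quotient of $\cG_P$ by the congruence
\[
f\sim g\colon(A,\alpha)\to(B,\beta)
\quad\Longleftrightarrow\quad
\alpha\le P_{\langle f,g\rangle}(\delta_B).
\]

\begin{lemma}\label{lem:pure}
The category $\cD=\Prd_P$ is a lex quotient of $\cG_P$, and there is an
isomorphism $\pEx(P)\cong P^{\cD}$ commuting with $\eta$.
\end{lemma}

\begin{proof}
We use the internal language of $P$, in which $\delta$ obeys the usual rules of
equality. Pairs are equal exactly when their components are, so the quotient
preserves finite products. The relation $\sim$ does not depend on $\beta$, so
every arrow given by an identity of the base is monic in $\cD$. An arrow
$h\colon(C,\xi)\to(A,\alpha)$ satisfies $fh\sim gh$ exactly when
$\xi\le P_hP_{\langle f,g\rangle}(\delta_B)$. Hence
$(A,\alpha\wedge P_{\langle f,g\rangle}(\delta_B))\to(A,\alpha)$ is an equalizer
of $f$ and $g$, and $\cD$ is a lex quotient.

Send $(\pr_1,\beta)\in\pEx(P)(A)$ to the class of
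$\pr_1\colon(A\times B,\beta)\to JA$. This map is monotone and commutes with
$\eta$.

It reflects the order. Suppose that
$\langle v,w\rangle\colon(A\times B,\beta)\to(A\times B',\beta')$ is an arrow over
$JA$ in $\cD$. Then $\beta(x,y)$ entails $v(x,y)=x$ and $\beta'(v(x,y),w(x,y))$,
and hence $\beta'(x,w(x,y))$. So $\langle\pr_1,w\rangle$ witnesses the inequality
in $\pEx(P)$.

It is surjective. An arrow $f\colon(B,\beta)\to JA$ and the projection
$(A\times B,\ \beta(y)\wedge x=fy)\to JA$ factor through each other in $\cD$, by
$\langle f,\id\rangle$ and $\pr_2$.

It is natural. For $h\colon A'\to A$, the pullback of $(A\times B,\beta)\to JA$
along $Jh$ is $(A'\times A\times B,\ \beta(x,y)\wedge hx'=x)\to JA'$. This arrow
and $(A'\times B,\ \beta(hx',y))\to JA'$ factor through each other, by
$(x',x,y)\mapsto(x',y)$ and $(x',y)\mapsto(x',hx',y)$.
\end{proof}

We thus recover the results on pure completions in \cite{MT,MT23}.

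\begin{corollary}
For every elementary doctrine $P$,
\[
\Reg(\pEx(P))\simeq\reglex{\Prd_P},\qquad \cT_{\pEx(P)}\simeq\exlex{\Prd_P}.
\]
If $P$ is an elementary subdoctrine of an elementary existential doctrine $Q$, the
following are equivalent:
\begin{enumerate}
\item $Q$ is the pure existential completion of $P$;
\item the canonical functor $\Prd_P\to\Reg(Q)$ is a reg/lex completion;
\item the canonical functor $\Prd_P\to\cT_Q$ is an ex/lex completion.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:pure}, these are Theorems~\ref{thm:completion} and
\ref{thm:subdoctrine} for $\cD=\Prd_P$.
\end{proof}

\section{Conclusions}

For a conjunctive doctrine $P$ on a lex category, the argument is summarized by
the equivalences
\[
\RegCat\bigl(\Reg(\fEx(P)),\cR\bigr)\simeq\Mod(\fEx(P),\cR)
\simeq\Lex(\cG_P,\cR)\simeq\RegCat\bigl(\reglex{\cG_P},\cR\bigr)
\]
for regular $\cR$, and by the same chain with $\cT_{\fEx(P)}$ and $\exlex{\cG_P}$
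for exact $\cR$. The outer links are the universal properties of the completions,
and the middle one is Theorem~\ref{thm:models}.

The identifications \eqref{eq:weak}, which are inputs to the proof in \cite{MT},
become the special case of the trivial doctrine. We need no comparison of
functional relations, no projective covers and no ex/reg completion. The intrinsic
characterization of generalized existential completions in \cite[Sec.~3]{MT}
remains useful for recognizing examples, such as realizability triposes. We have
not reproved it, since the main theorem and its converse do not depend on it.

\end{document}
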